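# The Query Complexity of Zero-Sum Games with Small Support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the optimal strategies of an $n\times n$ zero-sum game use at most $k_1$ rows and $k_2$ columns in total. We show that the number of payoffs a randomized algorithm must read to solve the game exactly is $\min\{nk_1k_2,\,n^2\}$, up to one factor of $\log n$. For deterministic algorithms and fixed $k_1=k_2=k$, the answer is $n^{2-1/k}$, up to a factor of $\log^3 n$. These results answer both query-complexity questions left open by Maiti, Boczar, Jamieson and Ratliff.

## 1. Introduction

A zero-sum game is a matrix $A\in\mathbb R^{n\times n}$, $n\ge2$, in which the row player maximizes. A query reveals one entry. A row or column is *essential* if some optimal strategy gives it positive probability. Let $I^*$ and $J^*$ be the sets of essential rows and columns.

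Let $\mathsf R(n,k_1,k_2)$ be the number of queries needed to find all Nash equilibria with error probability at most $1/3$, under the promise $|I^*|\le k_1$, $|J^*|\le k_2$. Let $\mathsf D(n,k)$ be the deterministic complexity when $k_1=k_2=k$. Throughout, $k=\max\{k_1,k_2\}$.

**Previous results.** The case $k=1$ is the strict saddlepoint problem. Bienstock et al. [1] solved it deterministically with $O(n)$ queries, and $O(n)$ running time is now known [2, 3]. Without a promise, $\Omega(n^2)$ queries are necessary [4]. For 0/1 games with a unique equilibrium, Auger et al. [5] used $O(nk^{4k}\log n)$ queries.

The best general bounds are due to Maiti, Boczar, Jamieson and Ratliff [6]. Their randomized algorithm uses $O(nk^5\log^2n)$ queries, or $O(nk^3\log^2 n)$ when the support sizes are known. Their lower bound is $\Omega(nk)$. They asked how to close this gap, and whether a deterministic algorithm can use $o(n^2)$ queries. To our knowledge, no subquadratic deterministic bound was known even for $k=2$.

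**Theorem 1.** For all $1\le k_1,k_2\le n$,
$$\Omega\big(\min\{nk_1k_2,\ n^2\}\big)\ \le\ \mathsf R(n,k_1,k_2)\ \le\ O\big(\min\{nk_1k_2\log n,\ n^2\}\big).$$
If $k_1,k_2\ge k_0$, an absolute constant, the lower bound also holds for computing the value and for finding a single equilibrium. If moreover $k_1=k_2$, it holds under the promise that the equilibrium is unique. The hard games have rational entries with $O(\log 2k)$ bits.

Thus a support of size $\sqrt n$ already forces an algorithm to read a constant fraction of the matrix, although the solution can be verified from $O(n^{3/2})$ entries.

**Theorem 2.** For all $2\le k\le n$,
$$\Omega(n^{2-1/k})\ \le\ \mathsf D(n,k)\ \le\ O_k(n^{2-1/k}\log^3 n).$$
The constant in the lower bound is absolute. That bound holds for computing the value of a game with a unique equilibrium and entries in $\{0,\pm1,\pm2\}$.

So deterministic algorithms can be subquadratic for every fixed $k$. They cannot be near-linear for $k=2$, and they need $\Omega(n^2)$ queries for $k\ge\log n$.

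**Corollary 3.** Consider linear programs $\max\{c^\top x: Wx\le b,\ x\ge0\}$ with $W\in\mathbb R^{n\times n}$ whose primal and dual optima are unique and have at most $k$ nonzero coordinates, where $k_0\le k\le n$. The randomized complexity of solving them is $\min\{nk^2,n^2\}$ coefficient queries, up to a factor $O(\log n)$.

We count only queries. The remaining question of [6], about polynomial running time for growing $k$, is not settled here.

## 2. Certificates

We use the strict complementarity theorem [7] in the following form. A pair $(I,J)$ equals $(I^*,J^*)$ if and only if there are probability vectors $x,y$ with supports exactly $I,J$, and a number $v$, such that
$$\begin{aligned}(x^\top A)_j&\ge v\quad\text{for all } j,\ \text{strictly if } j\notin J,\\ (Ay)_i&\le v\quad\text{for all } i,\ \text{strictly if } i\notin I.\end{aligned}\tag{1}$$
In that case $v$ is the value. The optimal row strategies are the probability vectors $x'$ supported in $I$ with $x'^\top A\ge v\mathbf 1^\top$, and similarly for columns. Hence the rows $I$ and columns $J$ suffice both to check (1) and to describe all equilibria.

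Replacing $A$ by $-A^\top$ if necessary, we assume $k_1\le k_2$ when proving Theorem 1.

## 3. The randomized upper bound

Following [6], we look for a strict saddlepoint in a matrix indexed by sets. Let $\mathcal I$ and $\mathcal J$ be the families of nonempty subsets of $[n]$ of size at most $k_1$ and $k_2$, respectively. If the subgame $A[I,J]$ has $e_1$ essential rows and $e_2$ essential columns, put
$$\Phi(I,J)=\big(\operatorname{val}A[I,J],\ (2e_1-|I|)-(2e_2-|J|)\big).$$
Order these pairs lexicographically.

**Lemma 4.** $\Phi(I,J^*)<\Phi(I^*,J^*)<\Phi(I^*,J)$ for all $I\ne I^*$ and $J\ne J^*$.

*Proof.* Take $x,y,v$ from (1). They show that $\Phi(I^*,J^*)=(v,|I^*|-|J^*|)$ and that $\operatorname{val}A[I,J^*]\le v$. If the latter is an equality, then $y$ is optimal in $A[I,J^*]$, so $e_2=|J^*|$ and $e_1\le|I\cap I^*|$. The second coordinate is then at most $|I^*|-|I\triangle I^*|-|J^*|$. The other inequality is symmetric. ∎

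To *read* $I$ means to query all its rows, which reveals $\Phi(I,\cdot)$. Reading $J$ is analogous. Set $t=\lceil k_2/k_1\rceil$ and maintain
$$\ell(J)=\max_{I\text{ read}}\Phi(I,J),\qquad u(I)=\min_{J\text{ read}}\Phi(I,J),$$
which are initially $-\infty$ and $+\infty$. Define
$$\mathcal J(I)=\{J\in\mathcal J:\ell(J)<u(I)\},\qquad w(I)=|\mathcal J(I)|^{1/t},\qquad Z=\sum_{I\in\mathcal I}w(I).$$
The weights never increase. By Lemma 4, $J^*\in\mathcal J(I^*)$ until both $I^*$ and $J^*$ have been read. It therefore suffices to reach $Z=0$.

While $Z>0$, let $\mu=w/Z$ and perform the following round. Unprimed symbols refer to the start of the round, and primed symbols to its end.

1. Read $10t$ independent samples from $\mu$. This determines $\ell'$.
2. Draw $I_0\sim\mu$ independently. Let $\mathcal T$ consist of the $\lceil2^{-t}|\mathcal J(I_0)|\rceil$ members of $\mathcal J(I_0)$ with smallest $\ell'$.
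3. Read a uniformly random $J_0\in\mathcal T$.

**Lemma 5.** $\mathbb E Z'\le\frac{31}{32}Z$.

*Proof.* Call $J$ *bad* if $\mu\{I:\Phi(I,J)>\ell'(J)\}>1/4$. A fixed $J$ is bad only if all samples miss a fixed set of mass greater than $1/4$. This has probability at most $(3/4)^{10t}\le16^{-t}$. Hence $J_0$ is bad with probability at most $2^t16^{-t}\le1/8$.

Draw a further independent $I_1\sim\mu$. With probability at least $\frac12-\frac18-\frac14=\frac18$, both
$$w(I_1)\ge w(I_0)\quad\text{and}\quad\Phi(I_1,J_0)\le\ell'(J_0).$$
Assume this event. The set $\mathcal P=\{J\in\mathcal J(I_0):\ell'(J)<\ell'(J_0)\}$ lies in $\mathcal T\setminus\{J_0\}$, so $|\mathcal P|^{1/t}\le w(I_0)/2$.

- If $u(I_0)\le\ell'(J_0)$, then $\{J:\ell'(J)<u(I_0)\}\subseteq\mathcal P$. So step 1 alone at least halves $w(I_0)$.
- Otherwise every $J\in\mathcal J'(I_1)$ satisfies $\ell(J)\le\ell'(J)<u'(I_1)\le\ell'(J_0)<u(I_0)$. So $\mathcal J'(I_1)\subseteq\mathcal P$, and the round at least halves $w(I_1)$.

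The sample $I_0$ is independent of step 1, and $I_1$ is independent of the whole round. So each conclusion has probability at most $h=\mathbb E\,\mu\{I:w'(I)\le w(I)/2\}$. Thus $h\ge1/16$, and $\mathbb EZ'\le(1-h/2)Z$. ∎

Initially $Z\le n^{k_1+k_2/t}\le n^{2k_1}$, and $Z$ is always either $0$ or at least $1$. So the expected number of rounds is $O(k_1\log n)$. Each round costs $O(nk_2)$ queries. Truncation and the trivial bound $n^2$ give the upper bound in Theorem 1.

The cost analysis does not use the promise, and every output can be checked by (1). Doubling a guess for $k$ therefore solves any game without error in $O(nk^2\log n)$ expected queries, where now $k=\max\{|I^*|,|J^*|\}$ is unknown.

## 4. The randomized lower bound

We construct a linear program with $m$ roads, each having $m$ tolls. Every road except one has a single expensive toll. Each price is hidden among $tN$ coefficients, so finding the good road should cost about $m^2tN$ queries.

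The difficulty is to make both the primal and the dual optimum sparse. For this we record the locations of the expensive tolls on the good road, secret-shared among $O(m)$ further prices. The optimal dual solution decodes them, but an algorithm that finds few shares cannot. Storing a certificate at a location that is hard to find is the idea behind pointer functions and cheat sheets [8, 9].

Fix an even $m\ge2$ and integers $t\ge2$ and $N$.

### 4.1. Sharing a vector

We use a real-valued form of packed secret sharing [10], with Laplace noise as in [11].

There is an absolute integer $\lambda\ge2$ such that, with $L=\lambda m$, some $B\in\{\pm1\}^{m\times L}$ has smallest singular value at least $1$ after any $m$ columns are deleted. Indeed, a random $m\times(L-m)$ sign matrix has smallest singular value at least $\sqrt{L-m}-C(\sqrt m+\tau)$ with probability at least $1-2e^{-\tau^2}$, for an absolute $C$ [12, Theorem 4.6.1]. Take $\tau^2=m\ln(e\lambda)+1$, apply a union bound over the at most $(e\lambda)^m$ deletions, and choose $\lambda$ large.

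Put $P=L+m$ and $M=[-B\mid \mathrm{Id}_m]$, and let
$$\Gamma=2m^2t,\quad \Lambda=8\Gamma P,\quad \beta=100\Lambda P^2,\quad S=101P\beta,\quad \Theta=4PS.$$
A *sharing* of $w\in\mathbb R^m$ is a random vector $p\in\mathbb Z^P$ obtained as follows. Draw $\xi\in\mathbb R^L$ with density proportional to $e^{-\|\xi\|_1/\beta}$. Form $S\mathbf 1+(\xi,\ B\xi+\Lambda w)$, round each coordinate down, and clip it to $[2,2S]$.

**Lemma 6.** Let $w\in[m]^m$.

(a) With probability at least $0.99$, a sharing $p$ of $w$ *decodes correctly*: the vector $\hat w=M(p-S\mathbf 1)/\Lambda$ satisfies $\|\hat w-w\|_\infty\le1/4$.

(b) An event depending on a fixed set of at most $m$ coordinates is at least $0.99$ times as likely under a sharing of $w$ as under a sharing of $0$.

*Proof.* (a) By Markov's inequality, $\|\xi\|_1\le100L\beta$ with probability at least $0.99$. Then no clipping occurs, and rounding changes each coordinate of $\hat w$ by at most $P/\Lambda\le1/4$.

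(b) By the choice of $B$, there is $a\in\mathbb R^L$ that vanishes on the observed coordinates among the first $L$ and satisfies $Ba=\Lambda w$ and $\|a\|_2\le\Lambda\|w\|_2$. Thus $\|a\|_1\le\Lambda P^2=\beta/100$. Sharing $w$ with noise $\xi-a$ gives the same observed coordinates as sharing $0$ with noise $\xi$. The ratio of the noise densities is at least $e^{-1/100}\ge0.99$. ∎

### 4.2. The instances

Each road $h\in[m]$ has $m$ *toll cells* and $P$ *share cells*. Every cell $a$ has an integer price $p_a\ge2$ and an independent uniform position $(c_a,j_a)\in[t]\times[N]$. The only unknown coefficients will be
$$H_{a,c,j}=\begin{cases}1/(p_a-1)&\text{if }(c,j)=(c_a,j_a),\\0&\text{otherwise.}\end{cases}$$

In the *null distribution* $\mathcal D_0$, draw $w\in[m]^m$ uniformly. On each road $h$, toll number $w_h$ has price $2m+2$ and the other tolls have price $2$. The share prices of each road form an independent sharing of $0$.

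For $g\in[m]$, the distribution $\mathcal D_g$ differs only on road $g$. All its tolls have price $2$, and its share prices form a sharing of $w$.

Under $\mathcal D_g$, call a cell *active* if it lies on road $g$ or is an expensive toll. There are $2m+P-1$ active cells. Call an instance *good* if the shares of road $g$ decode correctly and the active cells have distinct indices $j_a$. If $N\ge50(2m+P)^2$, an instance is good with probability at least $0.98$.

The linear program has nonnegative variables $f_h$, $z_{h,e}$, $\chi_a$, $u_{a,c}$ and $\rho_j$, where $h,e\in[m]$, $c\in[t]$ and $j\in[N]$. Define the *load* of a cell $a$ on road $h$ by
$$\ell_a=\begin{cases}\Theta f_h+2\Gamma z_{h,e}&\text{if $a$ is toll number } e,\\ f_h-2\sum_{h',e}e\,M_{h's}\,z_{h',e}&\text{if $a$ is share number } s.\end{cases}$$
The program maximizes
$$(2m+1)\Theta\sum_hf_h-\sum_{h,e}\big(\Lambda e^2+2eS(M\mathbf 1)_h\big)z_{h,e}-\sum_a\chi_a-\sum_{a,c}u_{a,c}-\sum_j\rho_j$$
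subject to the following constraints, whose dual multipliers are shown in brackets:
$$\begin{aligned}f_h&\le F_h&&[\phi_h]\\ \textstyle\sum_ez_{h,e}&\le1&&[\pi_h]\\ \textstyle\ell_a-2t\chi_a-\sum_cu_{a,c}&\le\Gamma&&[\sigma_a]\\ \textstyle\chi_a+u_{a,c}-\sum_jH_{a,c,j}\,\rho_j&\le1&&[\nu_{a,c}].\end{aligned}$$
Here $F_h=F$ for odd $h$ and $F_h=4F$ for even $h$. The integer $F\ge3\Gamma$ is a sufficiently large polynomial in $m,t$.

**Lemma 7.** On a good instance of $\mathcal D_g$, the program has a strictly complementary optimal pair with $O(m)$ positive variables and $O(mt)$ positive multipliers. Every optimal solution determines $g$, and the optimal value determines the parity of $g$. If $t=2$, the primal and dual optima are unique.

*Proof.* All variables and multipliers not specified below are zero.

*Primal solution.* Set $f_g=F_g$, and $z_{h,w_h}=1$ for every $h$. Active cells then have load at least $2\Gamma$. Inactive cells have load at most $2m^2<\Gamma$. For each active cell set
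$$\chi_a=1,\qquad u_{a,c_a}=\ell_a-\Gamma-2t>0,\qquad\rho_{j_a}=(p_a-1)u_{a,c_a}.$$
This solution is feasible. Its tight constraints are exactly those of $\phi_g$, of all $\pi_h$, and of $\sigma_a$ and $\nu_{a,c}$ for active $a$.

*Dual solution.* For each active cell set
$$\sigma_a=p_a,\qquad\nu_{a,c_a}=p_a-1,\qquad\nu_{a,c}=\tfrac{2t-1}{t-1}\,p_a\quad(c\ne c_a).$$
Let $p\in\mathbb Z^P$ be the vector of share prices of road $g$, and set $\phi_g=\Theta-\mathbf 1^\top p\in[\Theta/2,\Theta]$. We choose $\pi_h$ below.

The *reduced profit* of a variable is its objective coefficient minus the multiplier-weighted sum of its constraint coefficients. We check that it is zero for the positive variables and negative for all others.

- For $\rho_j$ it is $0$ if $j=j_a$ for an active $a$, and $-1$ otherwise.
- For $\chi_a$ and $u_{a,c}$ with $a$ inactive, it is $-1$.
- For $\chi_a$ with $a$ active, it is $-1+2tp_a-(p_a-1)-(2t-1)p_a=0$.
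- For $u_{a,c}$ with $a$ active, it is $-1+p_a-\nu_{a,c}$. This is zero for $c=c_a$ and negative otherwise.
- For $f_g$ it is $(2m+1)\Theta-2m\Theta-\mathbf 1^\top p-\phi_g=0$.
- For $f_h$ with $h\ne g$, it is $(2m+1)\Theta-(2m+2)\Theta<0$.
- For $z_{h,e}$ it is $\kappa_{h,e}-\pi_h$, where $\kappa_{h,e}=\Lambda(2e\hat w_h-e^2)-2\Gamma\sigma_a$ and $a$ is toll $e$ of road $h$.

Since $|\hat w_h-w_h|\le1/4$, the function $2e\hat w_h-e^2$ is larger at $e=w_h$ than at any other integer, including $e=0$, by at least $1/2$. For tolls, $0\le2\Gamma\sigma_a\le4\Gamma(m+1)<\Lambda/2$. So $\pi_h:=\kappa_{h,w_h}$ is positive and exceeds every other $\kappa_{h,e}$. This proves optimality and strict complementarity.

*Recovering $g$.* By complementary slackness, every optimum has $f_g=F_g$ and $f_h=0$ for $h\ne g$. The optimal value is
$$\phi_gF_g+\sum\pi_h+\Gamma\sum\sigma_a+\sum\nu_{a,c}.$$
The last three terms are nonnegative and bounded by a polynomial in $m,t$ independent of $F$. Choose $F$ so that their sum is always at most $\Theta F/2$. The value is then at most $\frac32\Theta F$ for odd $g$, and at least $2\Theta F$ for even $g$.

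*Uniqueness.* If $t=2$, there are as many tight constraints as positive variables. They determine $f_g$, $z_{h,w_h}$, $\chi_a$, $u_{a,c_a}$ and $\rho_{j_a}$, in that order. So this square system is nonsingular, and both optima are unique. ∎

**From the program to a game.** Choose integers $U$ and $K$, polynomial in $m,t$ and independent of the instance. Let $U$ exceed the coordinate sum of the solution above, and let $K$ exceed the absolute value of every objective coefficient. Add one new variable, with coefficient zero everywhere. Then add the constraint that all variables sum to at most $U$, and add $K$ to every objective coefficient.

The optimal pair extends: the new variable takes up the slack, and the new constraint has multiplier $K$. The value increases by $KU$, and all conclusions of Lemma 7 persist.

The program is now $\max\{c^\top x:Wx\le b,\ x\ge0\}$ with $b,c>0$. Let $V$ be its value and $(x,y)$ its optimal pair. Define the game
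$$A_{ij}=-\frac{W_{ji}}{c_ib_j}.$$
The vectors $(c_ix_i/V)_i$ and $(b_jy_j/V)_j$ satisfy (1) with $v=-1/V$. The same rescaling identifies optimal strategies with optimal primal and dual solutions. Each entry of $A$ is either known in advance or a known multiple of one entry of $H$.

### 4.3. The good road is hard to find

**Lemma 8.** Draw $g$ uniformly and $H\sim\mathcal D_g$. A deterministic algorithm that always makes at most $q\le m^2tN/40$ queries to $H$ misidentifies the parity of $g$ with probability at least $0.39$.

*Proof.* We use the following observation twice. Suppose an object is uniform among $r$ places, and a search behaves independently of its location until finding it. Let $X$ count the distinct places examined, up to and including the successful one if there is one. Then
$$\Pr[\text{found}]\le2\,\mathbb EX/r.\tag{2}$$
Indeed, given all other randomness, the search follows a fixed list of some length $s\le r$. It succeeds with probability $s/r$, while $\mathbb EX=\sum_{i=0}^{s-1}(1-i/r)\ge s/2$.

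Say that a cell is *found* when its nonzero entry is queried. Say that a road is *exposed* if an expensive toll on it is found, or if more than $m$ of its shares are found.

Run the algorithm on $\mathcal D_0$. By (2), the expected number of found cells is at most $2q/(tN)$. Apply (2) again to each $w_h$, counting a toll as examined when it is found, and apply Markov's inequality to the number of found shares. Each road is exposed with probability at most $2/m$ times the expected number of its cells that are found. Hence
$$\sum_h\Pr_{\mathcal D_0}[h\text{ exposed}]\le\frac2m\cdot\frac{2q}{tN}\le\frac m{10}.$$

Fix $g$ and a complete transcript in which $g$ is not exposed. Condition on $w$, on all positions, and on the shares of the other roads. If the transcript is then possible under $\mathcal D_0$, it does not find toll $w_g$ of road $g$. Under both $\mathcal D_0$ and $\mathcal D_g$, it therefore occurs exactly when at most $m$ specified shares of road $g$ take specified values. By Lemma 6(b), it is at least $0.99$ times as likely under $\mathcal D_g$ as under $\mathcal D_0$.

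Any fixed output is the wrong parity for half of the values of $g$. So the error probability is at least $0.99\,(\frac12-\frac1{10})>0.39$. ∎

### 4.4. Proof of the lower bound in Theorem 1

For an absolute constant $C$, a good game has at most $Cm$ essential rows and $Cmt$ essential columns. It has at most $Cm^2t$ columns, and at most $Cm^2t$ rows besides the $N$ rows $\rho_j$. We may also assume $50(2m+P)^2\le Cm^2$.

Let $k_1\ge k_0$, with $k_0$ sufficiently large. Let $m$ be the largest even integer that is at most $\min\{k_1/(2C),\sqrt{n/(4C)}\}$, and put
$$t=\big\lfloor\min\{k_2/(Cm),\ n/(2Cm^2)\}\big\rfloor\ge2.$$
If $k_1=k_2$, take $t=2$ instead. Choose $N\ge n/2$ so that there are exactly $n$ rows. Add constraints $0\le1$ to obtain $n$ columns.

Good instances satisfy the promise. An algorithm for the value or for one equilibrium, with error at most $1/3$, thus finds the parity of $g$ with error at most $1/3+0.02<0.39$. Fixing its random bits and applying Lemma 8 shows that it needs
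$$\Omega(m^2tN)=\Omega(\min\{nk_1k_2,n^2\})$$
queries.

If $k_1<k_0$, we need only the bound $\Omega(nk_2)$ for finding all equilibria (compare [6]). For $k_2\ge2$, let row 1 be $0$ in the first $k_2$ columns and $1$ elsewhere, and let all other entries be $-1$. Changing one entry $(i,j)$ with $i>1$ and $j\le k_2$ to $1$ preserves $I^*$ and $J^*$, but imposes $y_j\le1/2$ on optimal strategies. Detecting such a change takes $\Omega(nk_2)$ queries. For $k_2=1$, the problem includes locating the unique maximum of a column. ∎

*Proof of Corollary 3.* The programs above, with $t=2$, give the lower bound. For the upper bound, apply Section 3 to the standard symmetric game
$$\begin{pmatrix}0&W&-b\\-W^\top&0&c\\b^\top&-c^\top&0\end{pmatrix}.$$
Unique optima $x,y$ are strictly complementary. So the normalization of $(y,x,1)$, used by both players, satisfies (1), with support at most $2k+1$. Any optimal strategy with positive last coordinate yields the optima. ∎

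## 5. The deterministic lower bound

We may assume that $n$ is large. We may also assume $k\le n/4$, since $k=\lfloor n/4\rfloor$ already gives $\Omega(n^2)$. Put $d=\lfloor n^{1-1/k}/9\rfloor$.

Call a row or column *full* once it has received $d$ zero answers. The adversary answers $2$ if the queried column is full. Otherwise it answers $-2$ if the queried row is full, and otherwise $0$. No row or column receives more than $d$ zeros.

After at most $dn/2$ queries, at least $n/2$ rows and $n/2$ columns are not full. All queries between them were answered $0$. So we can greedily find among them at least $n/4$ unqueried entries in distinct rows and columns.

Choose $k$ of these entries at random, and let $I,J$ be their rows and columns. The probability that some column received zeros in all rows of $I$, or some row received zeros in all columns of $J$, is at most
$$2n(4d/n)^k\le2(4/9)^k<1.$$
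Fix a choice for which neither happens.

For $s\in\{-1,1\}$, complete the matrix as follows. The $k$ chosen entries are $s$, and the rest of $I\times J$ is $0$. Other unqueried entries are $2$ in the rows $I$, $-2$ in the columns $J$, and $0$ elsewhere.

The uniform strategy on $I$ earns at least $2/k$ against every column outside $J$. The uniform strategy on $J$ concedes at most $-2/k$ to every row outside $I$. So (1) holds with $v=s/k$. Since $A[I,J]$ is $s$ times a permutation matrix, the equilibrium is unique. Both values of $s$ are consistent with the answers, so more than $dn/2$ queries are necessary. ∎

## 6. The deterministic upper bound

In this section $k$ is fixed, and implicit constants may depend on it. We maintain a family of candidates for $(I^*,J^*)$. We show that some set of $O(n^{2-1/k}\log^2n)$ queries refutes a constant fraction of the family, *whatever the answers are*.

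### 6.1. A subsampling lemma

The next lemma is a version, for real variables and nonuniform weights, of the subsampling theorems for constraint satisfaction problems [13, 14, 15]. The use of a second, smaller sample comes from that literature. We need three standard facts.

**(F1)** Let $X_i$ be independent with mean zero, and let $\mathcal G$ be a finite set of vectors with $|G_i|\le a_i$. By symmetrization and the subgaussian maximal inequality,
$$\mathbb E\max_{G\in\mathcal G}\Big|\sum_iX_iG_i\Big|=O\Big(\sqrt{\log(2|\mathcal G|)\textstyle\sum_ia_i^2\,\mathbb EX_i^2}\Big).$$

**(F2)** A family of $n^{O(1)}$ polynomials of bounded degree in $q$ real variables has $n^{O(q)}$ sign patterns [16].

**(F3)** Call a condition *simple* if it is a Boolean combination of $O(1)$ polynomial inequalities of bounded degree in $O(1)$ real variables. Existential quantification preserves simplicity (Tarski–Seidenberg; see [16]).

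Consider $n^{O(1)}$ variables with values in $\mathbb R^r$, where $r=O(1)$, divided into $O(1)$ classes. There are $n^{O(1)}$ constraints $C$, with weights $w(C)\ge0$. Each constraint is simple and involves at most one variable from each class. It defines a convex set in each variable when the others are fixed. Let $\operatorname{opt}(w)$ be the minimum total weight of violated constraints.

We also write $C$ for the set of variables of $C$, and put $w(W)=\sum_{C\supseteq W}w(C)$. Assume there are masses $m_u>0$ with $\sum_um_u=O(1)$, and a number $K\ge1$, such that every nonempty set $W$ of variables satisfies
$$w(W)=O(b(W)),\qquad\text{where }\ b(W)=K^{|W|-1}\prod_{u\in W}m_u.\tag{3}$$

Designate some classes for sampling. Let $\pi_u=\min\{1,Qm_u\}$ in those classes, and $\pi_u=1$ in the others. Independently *retain* each $u$ with probability $\pi_u$. Its multiplier $\zeta_u$ is $1/\pi_u$ if it is retained, and $0$ otherwise. Put $w_\zeta(C)=w(C)\prod_{u\in C}\zeta_u$.

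**Lemma 9.** For each fixed $\varepsilon>0$, there is $Q$ with $K\le Q=O(K\log^2n)$ such that $\mathbb E\operatorname{opt}(w_\zeta)\ge\operatorname{opt}(w)-\varepsilon$.

*Proof.* We begin with a second-moment bound. Let $\omega_u$ be any independent nonnegative multipliers with mean $1$ and variance at most $1/(Km_u)$. Put $\hat w(W)=\sum_{C\supseteq W}w(C)\prod_{u\in C\setminus W}\omega_u$. Expanding the square and using (3) gives
$$\mathbb E\,\hat w(W)^2\le\sum_{C\supseteq W}w(C)\sum_{W'\subseteq C\setminus W}\frac{w(W\cup W')}{\prod_{u\in W'}Km_u}=O\big(w(W)\,b(W)\big).\tag{4}$$

Let $Q_0=\lambda K\log n$ and $Q=\lambda Q_0\log n$, for a large constant $\lambda$. Sample the designated classes one at a time. It suffices to show that each step loses $O(\lambda^{-1/2})$ in expectation.

Let $U$ be the next class. For an assignment $\sigma$ of the variables outside $U$, and for $u\in U$, let $f_u(\sigma)$ be the minimum, over values of $u$, of the current weight of violated constraints containing $u$. No constraint contains two variables of $U$. So sampling $U$ changes the optimum by at most
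$$\sup_\sigma\Big|\sum_{u\in U}(\zeta_u-1)f_u(\sigma)\Big|.\tag{5}$$

*A smaller sample.* For the analysis, thin all variables $u'\notin U$ further and independently, so that the overall retention probability becomes $\min\{1,Q_0m_{u'}\}$. Rescale the multipliers to preserve their conditional means. The change in the multiplier of $u'$ has unconditional second moment at most $1/(Q_0m_{u'})$. Let $T$ be the set of surviving variables outside $U$, so that $\mathbb E|T|=O(Q_0)$. Define $f_u^T$ like $f_u$, using the thinned weights.

Fix $u$ and $\sigma$, and thin one class at a time. For each value of $u$, thinning a class changes the violated weight by $\sum_{u'}X_{u'}G_{u'}$. Here $X_{u'}$ is the change in the multiplier of $u'$, and $0\le G_{u'}\le\hat w(\{u,u'\})$, computed with the current multipliers of the other classes. By (F2), only $n^{O(1)}$ vectors $G$ arise as the value of $u$ varies.

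Summing (F1) over the classes gives $\mathbb E_T|f_u(\sigma)-f_u^T(\sigma)|\le\Delta_u$. The bound $\Delta_u$ depends on the previously sampled classes but not on $\sigma$. By Jensen's inequality, (4), and $\sum_{u'\notin U}w(\{u,u'\})=O(m_u)$,
$$\mathbb E\Delta_u=O\Bigg(\sqrt{\log n\sum_{u'\notin U}\frac{w(\{u,u'\})\,Km_um_{u'}}{Q_0m_{u'}}}\Bigg)=O(m_u\lambda^{-1/2}).$$
The quantity (5) is at most
$$\sum_{u\in U}|\zeta_u-1|\,\Delta_u+\mathbb E_T\sup_\sigma\Big|\sum_{u\in U}(\zeta_u-1)f_u^T(\sigma)\Big|.\tag{6}$$
The first term has expectation $O(\lambda^{-1/2})$, because $\zeta_u$ is independent of $\Delta_u$ and $\mathbb E|\zeta_u-1|\le2$.

*Counting on the smaller sample.* Fix $T$. The number $f_u^T(\sigma)$ is determined by which families of surviving constraints containing $u$ can be satisfied by a common value of $u$. By Helly's theorem, it suffices to know this for families of at most $r+1$ constraints. By (F3), these are $n^{O(1)}$ simple conditions on $\sigma|_T$. So by (F2), the vector $(f_u^T(\sigma))_{u\in U}$ takes at most $n^{O(1+|T|)}$ values.

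Also $0\le f_u^T\le\hat w(\{u\})$, with the thinned multipliers, and $\mathbb E\,\hat w(\{u\})^2=O(m_u^2)$ by (4). By (F1) and Cauchy–Schwarz, the second term of (6) has expectation
$$O\Bigg(\sqrt{\mathbb E(1+|T|)\,\log n\sum_{u\in U}\frac{m_u^2}{Qm_u}}\Bigg)=O(\lambda^{-1/2}).\qquad∎$$

### 6.2. Tests for candidates

Fix the sizes of $I$ and $J$; we will try all $k^2$ choices. A *candidate* is a pair $P=(I,J)$ of sets of these sizes, written as increasing tuples. It is *refuted* if no $(x,y,v)$, with $x,y$ probability vectors of supports exactly $I,J$, satisfies those inequalities of (1) whose entries have all been read. The true pair is never refuted.

Let $\mu$ be the uniform distribution on the unrefuted candidates, and suppose there are at least two of them.

**Clusters.** A *piece* of a tuple is its restriction to a nonempty set of positions, with the positions recorded. For a row piece $g$, let $\mu(g)$ be the probability that the row tuple of a random candidate has that piece. Define $\mu(h)$ for column pieces $h$ in the same way. We consider only pieces of positive probability.

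Put $d=n^{1-1/k}$. For each row or column tuple, fix a partition into pieces that maximizes $\prod_g\big(d\,\mu(g)\big)$. Call these pieces its *clusters*.

For a small constant $\delta\in(0,1)$, call a tuple *typical* if each of its one-position pieces has probability at least $\delta/n$. A random tuple is atypical with probability at most $k\delta$. Any distinct clusters $g_1,\dots,g_s$ of a typical tuple satisfy
$$\mu(g_1\cup\dots\cup g_s)\le d^{s-1}\prod_{\ell=1}^s\mu(g_\ell),\qquad\prod_{\ell=1}^s\big(d\,\mu(g_\ell)\big)\ge\Big(\frac{\delta d}{n}\Big)^k=\frac{\delta^k}{n}.\tag{7}$$
The first inequality follows by comparing with the partition that merges these clusters. The second follows by comparing with the partition that splits them into single positions.

**Variables.** Each candidate $P$ in the support of $\mu$ has a variable $\theta_P=(x,y,v)$, of mass $\mu(P)$. These form one class. Each row piece $g$ and column piece $h$ have a $|g|\times|h|$ matrix variable $X_{g,h}$, of mass $\mu(g)\mu(h)$. Its class is given by the two sets of positions. Every class has total mass $1$. Matrix variables may be assigned independently even when their pieces overlap.

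**Constraints.** The *column test at position $b$* is the following experiment.

1. Draw $P=(I,J)\sim\mu$. Independently draw $j$, the $b$-th column of a random candidate.
2. For each cluster $g$ of $I$, independently draw a column tuple $J^g$ from $\mu$, conditioned on having $j$ in position $b$. Let $h(g)$ be its cluster containing position $b$.
3. With $\theta_P=(x,y,v)$, require that $x,y$ are positive probability vectors and that
$$\sum_g\big(x_g^\top X_{g,h(g)}\big)_b\ge v,\quad\text{strictly if }j\notin J.\tag{8}$$

Here $x_g$ is the restriction of $x$ to the positions of $g$. Row tests are defined symmetrically, with the inequality reversed.

Each outcome of each of these at most $2k$ tests is a constraint, weighted by its probability. Delete the outcomes in which some drawn tuple is atypical, and call the resulting weights $w$. The constraints are simple and convex in each variable. Each involves at most one variable per class.

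**Lemma 10.** For a sufficiently small constant $\delta$, we have $\operatorname{opt}(w)=\Omega(1)$.

*Proof.* Fix any assignment, and first ignore the deletion. Draw independent candidates $P=(I,J)$ and $P'=(I',J')$, with assigned values $(x,y,v)$ and $(x',y',v')$. With probability at least $1/4$, both $P\ne P'$ and $v\ge v'$.

Assemble a matrix $X$ on $I\times J'$ from the blocks $X_{g,h}$, where $g$ and $h$ range over the clusters of $I$ and $J'$. Apply the column tests to $P$ with every $J^g$ equal to $J'$. Apply the row tests to $P'$ with every auxiliary row tuple equal to $I$. Call these the *coupled* tests.

If they all pass, then $v\le x^\top Xy'\le v'$, and one of the inequalities is strict when $P\ne P'$. So some coupled test fails with probability at least $1/(8k)$. By symmetry, say it is the column test at position $b$.

Condition on $P$ and $j$, and let $\alpha$ be its conditional failure probability. Let $I$ have $s$ clusters. Draw $s$ independent column tuples having $j$ in position $b$. With probability $\alpha^s$, all $s$ corresponding coupled tests fail.

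Now assign these tuples to the clusters by each of the $s$ cyclic shifts. The resulting left sides of (8) have the same sum as those of the $s$ coupled tests. So if all the coupled tests fail, some shifted test fails. This also holds if $x$ or $y$ is invalid.

Each shifted test has the conditional distribution of the actual test. The actual test therefore fails with probability at least $\mathbb E\alpha^k/k\ge(8k)^{-k}/k$. The deletion removes weight $O(\delta)$. ∎

**Lemma 11.** Condition (3) holds with $K=nd=n^{2-1/k}$.

*Proof.* It suffices to bound the contribution of one column test, say at position $b$. The case $W=\{\theta_P\}$ is immediate. Otherwise a set $W$ with positive contribution consists of $X_{g_1,h_1},\dots,X_{g_s,h_s}$, with $s\ge1$, and possibly one $\theta_P$. The $g_\ell$ are distinct clusters of a typical tuple. The $h_\ell$ have the same entry $j$ in position $b$, and this one-position piece has probability $\mu(j)\ge\delta/n$.

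Given the candidate in step 1, the probability of drawing $j$ and these column pieces is at most
$$\mu(j)\prod_\ell\frac{\mu(h_\ell)}{\mu(j)}=O(n^{s-1})\prod_\ell\mu(h_\ell).$$
If $W$ contains no $\theta_P$, multiply this by $\mu(g_1\cup\dots\cup g_s)$. The first inequality of (7) gives the bound $O(K^{s-1})\prod_\ell\mu(g_\ell)\mu(h_\ell)$.

If $W$ contains $\theta_P$, multiply by $\mu(P)$ instead. The second inequality of (7) gives the bound $O(K^s)\,\mu(P)\prod_\ell\mu(g_\ell)\mu(h_\ell)$. ∎

### 6.3. Proof of the upper bound in Theorem 2

Apply Lemma 9, sampling only the matrix variables. For some $Q=O(n^{2-1/k}\log^2n)$, we obtain $\mathbb E\operatorname{opt}(w_\zeta)=\Omega(1)$. Let $N$ be the number of retained matrix variables, and let
$$Y=\sum_P\frac{w_\zeta(\{\theta_P\})^2}{\mu(P)}.$$
Then $\mathbb EN=O(Q)$, and $\mathbb EY=O(1)$ by (4). So for a constant $\eta>0$ depending only on $k$, some outcome satisfies
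$$\operatorname{opt}(w_\zeta)\ge\eta\,(1+Y+N/Q).$$
This property depends only on the current family of candidates. The algorithm selects the first such outcome, which requires no queries. It then reads the block $A[g,h]$ for each retained $X_{g,h}$.

Let $\mathcal F_0$ be the set of newly refuted candidates. Assign to each $X_{g,h}$ the block $A[g,h]$. For each unrefuted $P$, assign to $\theta_P$ a triple witnessing that $P$ is unrefuted. In a constraint of positive sampled weight, (8) or its row version is now an inequality of (1) whose entries have all been read. So only constraints belonging to candidates in $\mathcal F_0$ contribute violated weight. By Cauchy–Schwarz,
$$\eta\,(1+Y+N/Q)\le\sum_{P\in\mathcal F_0}w_\zeta(\{\theta_P\})\le\sqrt{\mu(\mathcal F_0)\,Y}.$$
It follows that $\sqrt Y\le1/\eta$, and hence $N\le Q/\eta^2$. Since $1+Y\ge2\sqrt Y$, it also follows that $\mu(\mathcal F_0)\ge4\eta^2$.

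Thus, on every input, $O(Q)$ queries refute a constant fraction of the remaining candidates. There are initially at most $n^{2k}$ candidates, so after $O(\log n)$ repetitions at most one remains. Read its rows and columns and check (1). Trying all $k^2$ pairs of sizes finds $(I^*,J^*)$ with $O_k(n^{2-1/k}\log^3n)$ queries. ∎
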